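\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{The virtual class of higher rank stable pairs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
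Sheshmani constructed a zero-dimensional virtual class on the moduli scheme of highly frozen triples $\cO_X(-n)^{\oplus r}\to F$ on a Calabi--Yau threefold. He truncated a four-term complex on affine charts and glued the results under an assumption on homotopies. We give a short proof of his theorem which needs neither that assumption nor an obstruction theory on an Artin stack. Each local theory is one explicit map from the tangent bundle to the cotangent bundle of an ambient space. Its obstruction sheaf is the cotangent sheaf and its obstruction classes are Serre pairings, so agreement on overlaps is automatic.
\end{abstract}
\maketitle

\section{Introduction}
Pandharipande and Thomas \cite{PT} count curves on a Calabi--Yau threefold $X$ by means of stable pairs $\cO_X\to F$. Their virtual class comes from deforming the pair as an object $I$ of the derived category. Sheshmani \cite{She} replaced $\cO_X$ by $\cO_X(-n)^{\oplus r}$ and called the resulting objects \textit{highly frozen triples}. For $r>1$ the complex $I$ need not be simple. Its deformation complex then has four terms instead of two, and does not directly give a virtual class.

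In Part I we construct the local obstruction theories and the virtual class. In Part II we calculate the truncations used in \cite{She} and find that they are the complexes of Part I.

\section*{Part I (Theory)}
Let $N$ be the moduli scheme of stable highly frozen triples with $H^1(F(n))=0$, denoted $\mathfrak{N}_{\mathrm{HFT}}$ in \cite{She}. Let $\II$ be the universal complex, $\rho:X\times N\to N$ the projection, and
\[
K:=R\rho_*\big(R\mathscr{H}om(\II,\II)_0\otimes\omega_X\big)[2].
\]
This is the pullback of the four-term complex $\mathbb{E}^{\bullet\vee}$ of \cite{She} under the map $\pi$ from $N$ to the stack of frozen triples. We prove the main result of that paper, \cite[Theorems 4.15 and 4.22]{She}, without its descent hypothesis \cite[Assumption 4.21]{She}.

\begin{theorem*}[Theorems \ref{local}, \ref{glue}, \ref{class} and Proposition \ref{compare}]\leavevmode
\begin{itemize}
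\item Zariski locally, $N$ has a perfect obstruction theory of amplitude $[-1,0]$ and rank zero, obtained from $K$ by a two-fold truncation.
\item These local theories form a semi-perfect obstruction theory in the sense of Chang and Li \cite{CL}, with obstruction sheaf $\Omega_N$. They define a class $[N]^{\vir}\in A_0(N)$ which is independent of the local choices.
\end{itemize}
\end{theorem*}

Here is the proof in outline. The vanishing of one Ext group shows that every deformation of $I$ comes from a deformation of the triple. Near a point, choose a minimal complex representing $K$ and a minimal smooth ambient space $A$ for $N$. The Atiyah class then embeds $K^0$ in $\Omega_A$. By Serre duality $T_A$ surjects onto $K^{-1}$, and the local theory is the composite
\[
T_A\twoheadrightarrow K^{-1}\longrightarrow K^0\hookrightarrow\Omega_A .
\]
The cokernel of its transpose is $\Omega_N$. The obstruction class of a lifting problem is the cotangent vector which pairs a first-order deformation of $I$ with the obstruction to deforming $I$. Neither description mentions the chart.

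\begin{remark}[\textit{Earlier work}]
The plan of truncating locally and applying \cite{CL} is Sheshmani's. His proof descends the Atiyah class to an Artin stack, forms two mapping cones on each chart, and compares the cones on overlaps through homotopies.

The closest later work is the symmetrized pullback of Kuhn, Liu and Thimm \cite[\S2]{KLT}; see also \cite{Liu,Park}. From a smooth morphism to an Artin stack with a symmetric obstruction theory, it produces an almost perfect obstruction theory in the sense of \cite{KS}. Combined with the Atiyah class on stacks \cite{Kuhn}, this general method already dispenses with a descent hypothesis. It also gives virtual structure sheaves and localization, which we do not treat. Another route goes through shifted symplectic structures and critical charts \cite{PTVV,BBBJ,KS}.

Our contribution is therefore the proof. It uses the Atiyah class only on the scheme $N$ \cite{HT}, replaces the cones by a formula, and has no cocycle condition to verify. The shape $T_A\to\Omega_A$, and the fact that self-duality makes the cotangent sheaf the obstruction sheaf, come from the theory of symmetric obstruction theories \cite{Beh,BF08}; see \cite{Jiang} for the semi-perfect case. Lemma \ref{lift} is the analogue of \cite[Theorem 2.7]{PT} and \cite[Corollary 4.10]{She}, proved here by the standard obstruction argument for morphisms. No result of \cite{She} is used.
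\end{remark}

\section*{Part II (Calculations)}
Cancelling two isomorphisms in the double cone of \cite{She} leaves the composite displayed above. This shows that our complexes are two-fold truncations of $K$, and that locally there are no others. We also evaluate the class when $r=1$ and when $N$ is smooth. The toric vertex computations of \cite{She} are not considered.

\section{Part I (theory)}
Throughout, $X$ is a smooth projective complex threefold with a polarization, a fixed trivialization of $\omega_X$, and $H^1(\cO_X)=0$. By Serre duality $H^2(\cO_X)=0$. Fix integers $n$ and $r\geq1$ and a polynomial $P$ of degree one, and put $E=\cO_X(-n)^{\oplus r}$. Restrictions of complexes are derived, and $\CC_q$ denotes the skyscraper sheaf at a closed point $q$.

\begin{defn}[\textit{Stable highly frozen triples}]
A stable highly frozen triple is a morphism $\phi:E\to F$, where $F$ is pure with Hilbert polynomial $P$ and $\Coker\phi$ has finite support. A family over $S$ is a morphism $E_S\to F_S$ on $X\times S$ with such fibres, where $E_S$ is the pullback of $E$ and $F_S$ is flat over $S$. Isomorphisms are required to be the identity on $E_S$. We write $I=[E\to F]$ and $I_S=[E_S\to F_S]$, in degrees $0$ and $1$.
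\end{defn}

These objects have a fine projective moduli scheme, with tangent spaces $\Hom(I,F)$ \cite[Theorems 1 and 2]{Lin}. We let $N$ be the open subscheme where $H^1(F(n))=0$. The universal complex $\II$ is perfect, by flatness and the smoothness of $X$.

Let $\LL$ be the cotangent complex of $N$, truncated to degrees $\geq-1$. A \textit{lifting problem} at $q$ consists of a small extension $S\subset S'$ of local Artinian schemes, with ideal $\fa$, and a map $g:S\to N$ with image $q$. It has a canonical class
\[
\omega(g)\in\Ext^1(\LL,\CC_q)\otimes\fa,
\]
which vanishes exactly when $g$ extends to $S'$. If $N$ is cut out near $q$ by an ideal $J$ in a smooth scheme $A$, then $\omega(g)$ is represented by the map $J/J^2\to\fa$ induced by any extension $S'\to A$ of $g$.

\begin{defn}[\textit{Obstruction theories} \cite{BF97,CL}]\label{semi}
An \textit{obstruction theory} on an open set $U\subset N$ is a morphism $\varphi:G\to\LL|_U$ such that $h^{>0}(G)=0$, $h^0(\varphi)$ is bijective and $h^{-1}(\varphi)$ is surjective. It is \textit{perfect} if $G$ is perfect of amplitude $[-1,0]$. Its obstruction sheaf is then $h^1(G^\vee)$, and the obstruction class of a lifting problem is
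\[
\omega(g)\circ\varphi\in\Ext^1(G,\CC_q)\otimes\fa=h^1(G^\vee)|_q\otimes\fa .
\]
Perfect obstruction theories $\varphi_\alpha$ on an affine cover $\{U_\alpha\}$ form a \textit{semi-perfect obstruction theory} if there are isomorphisms $\psi_{\alpha\beta}:h^1(G_\alpha^\vee)\to h^1(G_\beta^\vee)$ on the overlaps which form a descent datum and match the obstruction classes of all lifting problems.
\end{defn}

\section{Deformation theory of triples}
Relative Serre duality and the trivialization of $\omega_X$ give an isomorphism
\[
\theta:K^\vee[1]\xrightarrow{\ \sim\ }K,
\]
and $\Ext^i(K,\CC_q)=\Ext^{i+1}(I,I)_0$, where $I$ is the complex at $q$. For $i=0,1$ the subscript can be dropped, because $H^1(\cO_X)=H^2(\cO_X)=0$. The component along $N$ of the truncated Atiyah class of $\II$ gives a morphism \cite[\S4]{HT}
\[
a:K\longrightarrow\LL .
\]
We need its two standard properties.

\begin{theorem}[{\cite[\S\S2--4]{HT}}]\label{atiyah}\leavevmode
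\begin{enumerate}
\item First-order deformations of $I$ are classified by $\Ext^1(I,I)$. The one induced by $t\in T_qN=\Hom(\LL,\CC_q)$ has class $t\circ a$.
\item For a lifting problem at $q$, the class $\omega(g)\circ a\in\Ext^2(I,I)\otimes\fa$ vanishes if and only if $I_S$ extends to a perfect complex on $X\times S'$.
\end{enumerate}
\end{theorem}

These facts concern arbitrary families of perfect complexes and do not require $I$ to be simple. The formula in (1) holds, up to a sign convention, because the Atiyah class lifts the class of the sequence of principal parts. In (2), functoriality identifies $\omega(g)\circ a$ with the product of the Atiyah class of $I_S$ and the Kodaira--Spencer class of $X\times S\subset X\times S'$. That product is the obstruction by the main theorem of \cite{HT}.

\begin{lemma}\label{vanish}
At every closed point of $N$ we have $\Ext^1(I,E)=0$ and $\Ext^{<0}(I,I)=0$, and there is an exact sequence
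\begin{equation}\label{four}
0\to\Hom(I,I)\to\Hom(I,E)\cong\mathfrak{gl}_r\to\Hom(I,F)\to\Ext^1(I,I)\to0 .
\end{equation}
\end{lemma}
\begin{proof}
The group $\Ext^i(F,E)$ is dual to $H^{3-i}(F(n))^{\oplus r}$, so it vanishes for $i\leq2$. The triangle $I\to E\to F$ therefore gives $\Ext^i(I,E)\cong\Ext^i(E,E)$ for $i\leq1$. This is $\mathfrak{gl}_r$ for $i=0$ and zero for $i=1$.

Since $F$ is pure, $\Ext^{-1}(I,F)=\Hom(\Coker\phi,F)=0$. Applying $\Hom(I,-)$ to the triangle now gives \eqref{four}. Finally $\Ext^{-1}(I,I)=\Hom(\Coker\phi,\Ker\phi)=0$ because $\Ker\phi$ is torsion free, and the lower groups vanish for degree reasons.
\end{proof}

\begin{lemma}[\textit{Lifting}]\label{lift}
Given a lifting problem, suppose that $I_S$ extends to a perfect complex $I'$ on $X\times S'$. Then $g$ extends to $S'$. If $S=\Spec\CC$, the extension can be chosen to induce the deformation $I'$ of $I$.
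\end{lemma}
\begin{proof}
Apply $\Hom(I',-)$ to $0\to E\otimes\fa\to E_{S'}\to E_S\to0$. By adjunction we obtain an exact sequence
\[
\Hom(I',E_{S'})\to\Hom(I_S,E_S)\to\Ext^1(I,E)\otimes\fa=0 .
\]
So $I_S\to E_S$ lifts to a map $I'\to E_{S'}$. Its cone $F'$ restricts to $F_S$, compatibly with the maps from $E_S$. A bounded coherent complex on $X\times S'$ whose derived restriction to $X$ is a sheaf is itself a sheaf, flat over $S'$ \cite[Lemma 4.3]{Bri}. Hence $E_{S'}\to F'$ is a family of triples extending $g$.

The complex of this family is isomorphic to $I'$, compatibly with the maps to $E_{S'}$. When $S=\Spec\CC$, this isomorphism restricts to the identity of $I$, because the first map in \eqref{four} is injective.
\end{proof}

\section{Obstruction theories and the virtual fundamental class}
\subsection{Obstruction theory of amplitude $[-1,0]$}
Fix a closed point $p\in N$. On a small affine neighbourhood $U$ of $p$, make the following choices.
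\begin{enumerate}
\item[(i)] Choose a closed embedding of $U$, with ideal $J$, in a smooth affine scheme $A$ of dimension $\dim T_pN$. We write $\Omega_A$ and $T_A$ for the restrictions of these bundles to $U$. Then $\LL|_U=[J/J^2\xrightarrow{\delta}\Omega_A]$, and $\delta$ vanishes at $p$.
\item[(ii)] Represent $K|_U$ by a complex of free modules whose differentials vanish at $p$. Such a complex is obtained from any finite free representative by cancelling the matrix entries that are invertible at $p$. By Lemma \ref{vanish} and Serre duality it has the form
\[
K^{-2}\to K^{-1}\xrightarrow{\ d\ }K^0\to K^1 .
\]
\item[(iii)] Represent $a$ and $\theta$ by chain maps, which is possible because $U$ is affine. The map $a$ has components $v:K^{-1}\to J/J^2$ and $u:K^0\to\Omega_A$. The map $\theta$ has components $\theta_i:(K^{-1-i})^\vee\to K^i$. They satisfy
\begin{equation}\label{chain}
\delta v=ud,\qquad d\,\theta_{-1}=\pm\,\theta_0\,d^\vee .
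\end{equation}
\end{enumerate}

\begin{lemma}\label{chart}
For any such choices, after shrinking $U$ around $p$, the $\theta_i$ are isomorphisms, and $u^\vee$ and $v$ are surjective.
\end{lemma}
\begin{proof}
By Nakayama's lemma it suffices to check this at $p$, where all differentials vanish. The claim about $\theta$ follows at once. The map $u^\vee|_p$ is
\[
T_pN\to\Ext^1(I,I),\qquad t\mapsto t\circ a .
\]
It is surjective by Theorem \ref{atiyah}(1) and Lemma \ref{lift}.

For $v$, work in the local ring $(R,\fm)$ of $A$ at $p$. Suppose that a nonzero linear form $\lambda:J/\fm J\to\CC$ satisfies $\lambda v=0$. Let $J'\subset J$ be the kernel of $\lambda$. By the Artin--Rees lemma, $J\cap\fm^k\subset\fm J$ for some $k$. Then
\[
S=\Spec R/(J+\fm^k)\ \subset\ S'=\Spec R/(J'+\fm^k)
\]
is a small extension with ideal $J/J'\cong\CC$, and the inclusion $g:S\to N$ has $\omega(g)=\lambda\neq0$. But $\omega(g)\circ a=\lambda v=0$, so $g$ extends by Theorem \ref{atiyah}(2) and Lemma \ref{lift}. This is a contradiction.
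\end{proof}

We call the data (i)--(iii), shrunk as in Lemma \ref{chart}, a \textit{chart} at $p$. On a chart put
\begin{equation}\label{G}
s=\theta_{-1}u^\vee:T_A\twoheadrightarrow K^{-1},\qquad
\sigma=u\,d\,s,\qquad G=[\,T_A\xrightarrow{\ \sigma\ }\Omega_A\,],
\end{equation}
with $G$ in degrees $-1$ and $0$.

\begin{theorem}\label{local}
The map $\varphi=(vs,\mathrm{id}):G\to\LL|_U$ is a perfect obstruction theory of rank zero. Its obstruction sheaf equals $\Omega_U$, as a quotient of $\Omega_A$.
\end{theorem}
\begin{proof}
By \eqref{chain} we have $\delta vs=\sigma$, so $\varphi$ is a chain map. It is surjective in degree $-1$ and the identity in degree $0$. Hence $h^{-1}(\varphi)$ is surjective and $h^0(\varphi)$ is bijective.

Again by \eqref{chain},
\[
\sigma^\vee=u\,(d\,\theta_{-1})^\vee u^\vee=\pm\,u\,d\,\theta_0^\vee u^\vee=\pm\,\delta\circ(v\,\theta_0^\vee u^\vee).
\]
The map in parentheses is surjective by Lemma \ref{chart}. Thus $\im\sigma^\vee=\im\delta$, and $h^1(G^\vee)=\Coker\delta=\Omega_U$.
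\end{proof}

\subsection{Construction of the virtual fundamental class}
Let $q$ be any closed point of $N$. For $t\in T_qN$, the isomorphism $\theta$ sends $t\circ a\in H^0(K^\vee|_q)$ into $H^{-1}(K|_q)$. For $\xi\in\Ext^1(\LL,\CC_q)$, the class $\xi\circ a$ is a linear form on $H^{-1}(K|_q)$. We may therefore define, without choosing a chart,
\begin{equation}\label{o}
o_q:\Ext^1(\LL,\CC_q)\to(T_qN)^\vee=\Omega_N|_q,\qquad
o_q(\xi)(t)=\big\langle\,\xi\circ a,\ \theta(t\circ a)\,\big\rangle .
\end{equation}
The right side is the Serre pairing of $\xi\circ a\in\Ext^2(I,I)$ with $t\circ a\in\Ext^1(I,I)$.

\begin{theorem}\label{glue}
For every chart, every closed point $q$ of it and every $\xi\in\Ext^1(\LL,\CC_q)$, we have $\xi\circ\varphi=o_q(\xi)$ in $h^1(G^\vee)|_q=\Omega_N|_q$. Consequently any family of charts covering $N$ gives a semi-perfect obstruction theory with obstruction sheaf $\Omega_N$.
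\end{theorem}
\begin{proof}
Since $\Omega_A$ is locally free, $\xi$ is represented by a map $\lambda:J/J^2\to\CC_q$. Then $\xi\circ\varphi$ is represented by the linear form $\lambda vs$ on $T_A|_q$. Its class in $\Omega_N|_q$ is its restriction to $T_qN$, and for $t\in T_qN$ we have
\[
\lambda vs(t)=(\lambda v)\big(\theta_{-1}(u^\vee t)\big).
\]
Here $\lambda v$ represents $\xi\circ a$ and $u^\vee t$ represents $t\circ a$. So this number is $o_q(\xi)(t)$.

In Definition \ref{semi}, take each $\psi_{\alpha\beta}$ to be the identity of $\Omega_N$. These maps form a descent datum, and in every chart the obstruction class of a lifting problem is $(o_q\otimes\mathrm{id}_{\fa})(\omega(g))$.
\end{proof}

Chang and Li define their virtual cycle for proper spaces, and $N$ need not be proper. We therefore spell out their construction for the quasi-projective scheme $N$.

Recall from \cite[\S\S3--4]{BF97} that the intrinsic normal cone of $N$ has pure dimension zero. It is closed in the intrinsic normal sheaf, whose points over $q$ are, up to isomorphism, the elements of $\Ext^1(\LL,\CC_q)$. A perfect obstruction theory $\varphi$ gives a closed embedding of the latter in $h^1/h^0(G^\vee)$, which on points is $\xi\mapsto\xi\circ\varphi$.

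Let $\sum m_i[\mathfrak{c}_i]$ be the fundamental cycle of the cone. Choose a vector bundle $B$ of rank $b$ on $N$ and a surjection $\beta:B\to\Omega_N$. Define a set of closed points of $B$ by
\[
Z_i=\bigcup_q\ \{x\in B|_q:\ \beta(x)=o_q(\xi)\text{ for some point $\xi$ of $\mathfrak{c}_i$ over }q\}.
\]

\begin{theorem}\label{class}
Each $Z_i$ is closed in $B$ and has pure dimension $b$. The class
\[
[N]^{\vir}:=\sum_i m_i\,0_B^![Z_i]\in A_0(N)
\]
does not depend on $(B,\beta)$. When $N$ is proper, it is the Chang--Li virtual cycle of each of the semi-perfect obstruction theories in Theorem \ref{glue}.
\end{theorem}
\begin{proof}
On a chart, lift $\beta$ to $\tilde\beta:B|_U\to\Omega_A$. By Theorem \ref{local} the map $(\tilde\beta,\sigma^\vee):B|_U\oplus T_A\to\Omega_A$ is surjective. Hence
\[
B|_U\longrightarrow[\Omega_A/T_A]=h^1/h^0(G^\vee)
\]
is smooth and surjective of relative dimension $b$. By Theorem \ref{glue}, $Z_i|_U$ is the preimage of $\mathfrak{c}_i|_U$. This proves the first assertion.

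A surjection of bundles $B''\to B$ over $\Omega_N$ replaces $Z_i$ by its preimage, which leaves $0^![Z_i]$ unchanged. Any two choices $B,B'$ are dominated in this way by a bundle surjecting onto $B\times_{\Omega_N}B'$. This proves independence.

Finally, $\sum m_i[Z_i]$ is the pullback to $B$ of the image of the cone cycle in the obstruction sheaf. Intersecting it with the zero section is the definition of the virtual cycle in \cite[\S3]{CL}.
\end{proof}

\section{Part II (Calculations)}
It remains to show that \eqref{G} is a truncation of $K$ of the kind used in \cite{She}.

\begin{defn}[\textit{Two-fold truncation}]\label{twofold}
Let $W$ be a vector bundle on an affine open set $U\subset N$, and let $\gamma:W[-1]\to K|_U$ be a morphism with cone $C$. Suppose given an obstruction theory $c:C\to\LL|_U$ extending $a$. The map
\[
\gamma^\vee[1]\circ\theta^{-1}:K|_U\to W^\vee[2]
\]
extends uniquely to $C$, because $\Ext^{>0}(W,W^\vee)=0$. The \textit{two-fold truncation} defined by $(W,\gamma,c)$ is the complex $\widetilde G=\mathrm{Cone}(C\to W^\vee[2])[-1]$, together with the composite $\widetilde G\to C\to\LL|_U$.
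\end{defn}

This is the construction in the proof of \cite[Theorem 4.15]{She}, where $W$ is the trivial bundle $\Omega_\pi$ (see Remark \ref{scalars}).

\begin{prop}\label{compare}
The obstruction theory $\varphi:G\to\LL|_U$ of any chart is a two-fold truncation, with $\rk W=r^2-1$. Conversely, near each closed point, every two-fold truncation is isomorphic over $\LL$ to the obstruction theory of a chart.
\end{prop}
\begin{proof}
On a chart $u$ is split injective, so we may write $\Omega_A=K^0\oplus Q$. Put $W=Q\oplus K^1$, and let $\gamma$ be given by the projection $W\to K^1$. Dividing its cone by the acyclic subcomplex $[K^1\xrightarrow{\mathrm{id}}K^1]$ gives
\begin{equation}\label{C}
C\cong[\,K^{-2}\to K^{-1}\xrightarrow{(d,0)}K^0\oplus Q\,].
\end{equation}
Since $v$ is surjective, $c=(v,\mathrm{id})$ is an obstruction theory, and it extends $a$. The second cone is
\[
\widetilde G=[\,K^{-2}\to K^{-1}\oplus Q^\vee\oplus(K^1)^\vee\to K^0\oplus Q\,],
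\]
where the component $K^{-2}\to(K^1)^\vee$ is the isomorphism $\pm(\theta_{-2})^{-1}$. So $\widetilde G$ is quasi-isomorphic to its subcomplex
\[
[\,K^{-1}\oplus Q^\vee\xrightarrow{\,d\oplus0\,}K^0\oplus Q\,].
\]
The isomorphism $\theta_{-1}\oplus\mathrm{id}$ from $T_A=(K^0)^\vee\oplus Q^\vee$ to $K^{-1}\oplus Q^\vee$ identifies this subcomplex with $G$, and its map to $\LL$ with $\varphi$. Computing ranks at $p$ and using \eqref{four}, we find
\[
\rk W=\dim\Hom(I,F)-\dim\Ext^1(I,I)+\dim\Hom(I,I)_0=r^2-1 .
\]

Conversely, let $(W,\gamma,c)$ be given near $p$. Choose (i), (ii) and a chain map representing $\theta$. Then $\gamma$ is represented by a map $W\to K^1$. It is surjective near $p$, because $h^1(C)=0$ and $K^0\to K^1$ vanishes at $p$. Hence $W=Q\oplus K^1$ with $\gamma$ the projection, and \eqref{C} holds.

Represent $c$ on the complex \eqref{C} by $v:K^{-1}\to J/J^2$ and $(u,w):K^0\oplus Q\to\Omega_A$. Then $(v,u)$ represents $a$, so after shrinking we have a chart. Since $h^0(c)$ is bijective and $d$ and $\delta$ vanish at $p$, the map $(u,w)$ is an isomorphism near $p$. Thus $(W,\gamma,c)$ is the datum constructed above from this chart and the complement $w(Q)$.
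\end{proof}

This completes the proof of the theorem in the introduction. It also shows that \textit{any} two-fold truncations covering $N$ form a semi-perfect obstruction theory after refining the cover, with virtual class $[N]^{\vir}$.

\begin{remark}[\textit{Scalars}]\label{scalars}
In \cite{She} the trace-free complex is paired with $\Omega_\pi=\mathfrak{gl}_r^\vee\otimes\cO_N$, which has rank $r^2$. The rank count above shows that this needs a small correction: scalars act trivially on $N$, and the trace-free complex does not see them. One may replace $\mathfrak{gl}_r$ by $\mathfrak{pgl}_r$. Alternatively, one may keep $\mathfrak{gl}_r$ and restore the trace part, replacing $K$ by $K\oplus\cO_N[2]\oplus\cO_N[-1]$. This adds a free summand of rank one to each of $K^{-2}$, $K^1$ and $W$, and leaves $G$ and $\varphi$ unchanged. Our proof covers both readings.
\end{remark}

\begin{remark}[\textit{Two special cases}]
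If $r=1$, then $W=0$ and $a:K\to\LL$ is itself a perfect obstruction theory. After twisting by $\cO_X(n)$, the class $[N]^{\vir}$ is the restriction to $N$ of the class of \cite{PT}. If $N$ is smooth, then $\Ext^1(\LL,\CC_q)=0$ for all $q$. The cycle in Theorem \ref{class} is then the subbundle $\Ker\beta$, and $[N]^{\vir}=c_{\mathrm{top}}(\Omega_N)\cap[N]$.
\end{remark}

\end{document}
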